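# Graph presentations for all mixed moments of a noncentral Wishart matrix and its inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuriki and Numata expressed the moments of a real or complex noncentral Wishart matrix $W$ as sums over graphs. We extend their theorem to arbitrary products of entries of $W$ and $W^{-1}$, for noncentrality of any rank and under the optimal condition on the degrees of freedom. We also give closed forms containing no zonal series. Every mixed moment is a finite expression in scalar Kummer functions in the complex case, and a finite sum of Pfaffians of explicit double integrals in the real case.

## 1. Introduction

Put $\alpha=2$ in the real case, $\alpha=1$ in the complex case, and $\theta=1/\alpha$. Let $\Sigma>0$ and $\Delta\ge0$ be $p\times p$ matrices, and let $\nu>p-1$ be real. The noncentral Wishart law $W_p(\nu,\Sigma,\Delta)$ is defined by
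$$M_\nu(\Theta):=\mathbb E\,e^{\theta\operatorname{tr}\Theta W}=\det(I-\Theta\Sigma)^{-\theta\nu}\exp\big(\theta\operatorname{tr}(I-\Theta\Sigma)^{-1}\Theta\Delta\big).\tag{1}$$
Write $W=(w_{ij})$ and $W^{-1}=(w^{ij})$. A *mixed moment of order $(m,n)$* is the expectation of a product of $m$ entries of $W$ and $n$ entries of $W^{-1}$.

**Previous results.**

- *Order $(m,0)$, any $\Delta$.* Kuriki and Numata [KN] gave the graph formula. See also Letac–Massam [LM] and Di Nardo [DN].
- *Order $(0,n)$, $\Delta=0$.* These moments are Weingarten sums, by Graczyk–Letac–Massam [GLM] in the complex case and Matsumoto [Mat] in the real case.
- *The inverse when $\Delta\ne0$.* Hillier and Kan [HK] obtained $\mathbb E\,W^{-1}$ as an infinite series in the real case, together with the expectations of several scalar functions of $W^{-1}$. Moments of $\det W$ are hypergeometric functions of matrix argument [Mu, §10.3]. The law of $w^{11}$ is known for certain complex rank-one means [S+].

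In 2026 Del Moral, Nasri and Rémillard [DNR, §4.4] wrote that, to their knowledge, "no explicit closed form expressions nor any inductive formulae are available for multivariate inverse non central Wishart matrices". I know of no general formula for the higher inverse moments or the mixed moments when $\Delta\neq 0$.

**What is new.**

1. Theorem 1 is a finite graph formula for every order $(m,n)$ and every $\Delta$. Its set of graphs does not depend on $p$. It contains both main theorems of [KN] and the inverse moment formulas of [GLM, Mat].
2. Theorem 2 is a second graph formula, which allows negative powers of $\det W$. It gives closed forms for all mixed moments (Corollary 3), and an explicit double integral for $\mathbb E\,W^{-1}$ in the real case (Corollary 4).
3. Theorem 5 evaluates the coefficients in Theorem 1. In the complex case it gives a closed form in which neither the number of graphs nor the number of integrations depends on $p$.

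## 2. Notation and results

Throughout,
$$K=\Sigma^{-1},\qquad Y=\Delta(I+K\Delta)^{-1},\qquad Q=(\Sigma+\Delta)^{-1}=K-KYK,$$
and $\omega_1,\dots,\omega_p\ge0$ are the eigenvalues of $K\Delta$. Let $\mathcal V$ be the space of complex symmetric $p\times p$ matrices in the real case, and of all complex $p\times p$ matrices in the complex case. It carries the Frobenius norm. In the real case "Hermitian" means real symmetric.

### 2.1 Matchings and standard facts

Each vertex $v$ of a graph carries an arbitrary index $\iota(v)\in\{1,\dots,p\}$, and $A_{uv}$ means $A_{\iota(u)\iota(v)}$. For a set $E$ of edges put $A^E=\prod_{uv\in E}A_{uv}$. **In the complex case every edge must join an odd vertex to an even vertex, and the odd vertex is written first.** This convention encodes the directed graphs of [KN].

Let $\mathcal M_l$ be the set of perfect matchings of $\{1,\dots,2l\}$, and let $\pi_0=\{12,34,\dots\}$. Let $G_s(\pi,\tau)$ be $s$ raised to the number of cycles of $\pi\cup\tau$. For a partition $\lambda$ put
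$$[s]_\lambda=\prod_{(i,j)\in\lambda}\big(s+\alpha(j-1)-(i-1)\big).$$
We use four known facts. For the first three see [Mac, Ch. I, VI, VII], [FK, Ch. XI–XII] and [Mat, §4].

**(F1)** We have $G_s=\sum_{\lambda\vdash l}[s]_\lambda P_\lambda$, where the $P_\lambda$ are mutually orthogonal projections with sum $I$. In the complex case $P_\lambda(\pi,\tau)=f^\lambda\chi^\lambda(\pi^{-1}\tau)/l!$. In the real case $P_\lambda(\pi,\tau)=f^{2\lambda}\zeta^\lambda(\pi^{-1}\tau)/(2l-1)!!$. Here $\chi^\lambda$ is the irreducible character, $f^\lambda$ is its degree, and $\zeta^\lambda$ is the zonal spherical function.

**(F2)** The polynomials on $\mathcal V$ decompose as $\bigoplus_{\ell(\lambda)\le p}\mathcal P_\lambda$. The summands are irreducible and pairwise inequivalent under the substitutions $A\mapsto gAg^{T}$ (real case) or $A\mapsto gAh$ (complex case). The $\lambda$-component of $A\mapsto A^\pi$ is $\sum_\tau P_\lambda(\pi,\tau)A^\tau$. For $X\in\mathcal V$, the $\lambda$-component of $A\mapsto(\operatorname{tr}XA)^{|\lambda|}$ is the zonal polynomial $C_\lambda(XA)$, which is nonnegative if $X,A\ge0$. In the complex case $C_\lambda=f^\lambda s_\lambda$, with $s_\lambda$ the Schur polynomial.

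**(F3)** For $g\in\mathcal P_\lambda$ we have $\mathbb E_{\Sigma,0}\,g(W)=[\nu]_\lambda\,g(\Sigma)$, where the subscripts indicate $(\Sigma,\Delta)$. Also, for small $A$,
$$\det(I+A)^{-\theta s}=\sum_\lambda [s]_\lambda\,C_\lambda(-\theta A)/|\lambda|!.$$

**(F4)** [GLM; Mat, Theorem 2] If $\nu>p-1+\alpha n$, then
$$\mathbb E_{\Sigma,0}\,(W^{-1})^{\pi_0}=\sum_{\pi\in\mathcal M_n}\operatorname{wg}(\pi)K^\pi,\qquad \operatorname{wg}(\pi):=(-1)^n\sum_{\lambda\vdash n}\frac{P_\lambda(\pi_0,\pi)}{[p-1+\alpha-\nu]_\lambda}.$$
Both sides are analytic in $\nu$ on this range, so it suffices to know this for large real $\nu$.

For a function $g$ of $\Delta\in\mathcal V$ that is holomorphic near $0$, let $g_\lambda\in\mathcal P_\lambda$ be the components of its Taylor series. Define
$$\langle g\rangle=\sum_{\ell(\lambda)\le p}\frac{g_\lambda(\Delta)}{[\nu]_\lambda}.\tag{2}$$
By Lemma 6 this is an entire function of $\Delta$. On monomials it is the Weingarten sum
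$$\langle\Delta^\pi\rangle=\sum_\tau\sum_{\ell(\lambda)\le p}[\nu]_\lambda^{-1}P_\lambda(\pi,\tau)\Delta^\tau .$$

### 2.2 The graph formula for mixed moments

Take vertex sets $V=\{1,\dots,2m\}$ and $V^*=\{1^*,\dots,(2n)^*\}$, with *solid* edges $E_0=\{12,34,\dots\}$ on $V$. A *configuration* is a set $E$ of pairwise disjoint *dashed* edges on $V\cup V^*$ such that every component of the resulting graph is of one of the following three kinds.

- A **cycle** $C$. Its weight is $\operatorname{wt}(C)=\nu\,\Sigma^{E\cap C}$.
- A **chain** $C$, which is a path whose ends $v,v'$ both lie in $V$. Its weight is $\operatorname{wt}(C)=\Sigma^{E\cap C}\Delta_{vv'}$.
- A **bridge** $B=(u,v_1,\dots,v_{2q},u')$, which is a path with distinct ends $u,u'\in V^*$ and $q\ge0$ solid edges. In the complex case $u$ is the odd end. If $q=0$ its weight is $(K-KYK)_{uu'}$. If $q\ge1$ its weight is
$$\operatorname{wt}(B)=(KY)_{uv_1}\prod_{j=1}^{q-1}(\Sigma-Y)_{v_{2j}v_{2j+1}}\,(YK)_{v_{2q}u'}-\mathbf 1_{\{q=1\}}I_{uv_1}I_{v_2u'}.$$

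The ends of the bridges form a perfect matching $\pi_E$ of $V^*$.

**Theorem 1.** *If $\nu>p-1+\alpha n$, then*
$$\mathbb E\Big[\prod_{j=1}^m W_{2j-1,2j}\prod_{j=1}^n (W^{-1})_{(2j-1)^*(2j)^*}\Big]=\sum_E\operatorname{wg}(\pi_E)\prod_{\substack{\text{cycles and}\\ \text{chains }C}}\operatorname{wt}(C)\ \Big\langle\prod_{\text{bridges }B}\operatorname{wt}(B)\Big\rangle .\tag{3}$$
*The condition is sharp: if $p-1<\nu\le p-1+\alpha n$, then $\mathbb E\,(w^{11})^n=\infty$ for every $\Delta$.*

For $n=0$ there are no bridges, and (3) is the formula of [KN]. That identity is polynomial in $(\nu,\Sigma,\Delta)$, so it also covers their singular cases. For $m=0$ and $\Delta=0$, (3) is (F4).

For example, in the real case put $r=\nu-p-1$. For $r>2$ and $r>0$ respectively,
$$\mathbb E[w^{ab}w^{cd}]=\frac{\langle (r-1)Q_{ab}Q_{cd}+Q_{ac}Q_{bd}+Q_{ad}Q_{bc}\rangle}{r(r+1)(r-2)},$$
$$r\,\mathbb E[w_{ab}w^{cd}]=(\nu\Sigma+\Delta)_{ab}\langle Q_{cd}\rangle+\big\langle (KY)_{ca}(KY)_{db}+(KY)_{cb}(KY)_{da}\big\rangle-I_{ac}I_{bd}-I_{ad}I_{bc}.$$

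### 2.3 Closed forms

Fix $R>\max_j\omega_j$ and an integer $k\ge1$. Consider the ordered points $z_a=R(1+\mathrm i t_a)^2$, with $t_1<\dots<t_k$ real, on a parabola around the negative axis. Let $\mathsf m_k$ be the complex measure of total mass $1$ proportional to
$$\prod_{a<b}(z_b-z_a)^{2\theta}\prod_{a=1}^k e^{\theta z_a}z_a^{-\theta\nu}\,dz_a.\tag{4}$$
Lemma 9 shows that this normalization is possible. Powers are principal, and $\det(\Sigma+\Delta/z)^{-\theta}$ means $\det\Sigma^{-\theta}\prod_j(1+\omega_j/z)^{-\theta}$. Put
$$S(z)=\Sigma(\Sigma+\Delta/z)^{-1}\Sigma,\qquad \gamma_k=\theta^{\theta kp}\prod_{j=0}^{p-1}\frac{\Gamma(\theta(\nu-k-j))}{\Gamma(\theta(\nu-j))}.$$

**Theorem 2.** *If $\nu>p-1+k$, then*
$$\mathbb E\Big[\frac{W^{E_0}}{(\det W)^{\theta k}}\Big]=\gamma_k\int\prod_{a=1}^k\det\Big(\Sigma+\frac{\Delta}{z_a}\Big)^{-\theta}\sum_E\prod_{\text{chains }C}\operatorname{wt}(C)\prod_{\text{cycles }C}\Big((\nu-2k)\Sigma^{E\cap C}+\sum_{a=1}^kS(z_a)^{E\cap C}\Big)\,d\mathsf m_k,$$
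*where $E$ runs over all partial matchings of $V$.*

**Corollary 3.** *Let $n\geq1$ and $\nu>p-1+\alpha n$. Write each $w^{ij}$ as a cofactor divided by $\det W$, and take $k=\alpha n$ in Theorem 2. This expresses every mixed moment of order $(m,n)$ as a finite linear combination of the following quantities.*

- *Complex case: products of at most $n$ Kummer functions ${}_1F_1(q;\nu+j;-\omega_i)/\Gamma(\nu+j)$, with integers $q\ge0$ and $j$.*
- *Real case: Pfaffians of order $2n$ with entries*
$$\iint_{t_1<t_2}\big(f_b(z_1)f_c(z_2)-f_c(z_1)f_b(z_2)\big)\,dz_1dz_2,$$
*where each $f_b(z)$ is a rational function times $e^{z/2}z^{-\nu/2}\prod_j(1+\omega_j/z)^{-1/2}$.*

For the mean we carry out the graph sum. A congruence reduces the problem to $\Sigma=I$ and $\Delta=\operatorname{diag}(\omega_i)$. Let $\Lambda$ be the linear functional on polynomials in $x,y,\eta_1,\dots,\eta_\alpha$ given by
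$$\Lambda(x^ay^b\eta_1^{e_1}\cdots\eta_\alpha^{e_\alpha})=\mathbf 1_{\{\text{all }e_c\le1\}}\prod_{h=0}^{a-1}(\nu-2\alpha-b-h).$$

**Corollary 4.** *Let $\Sigma=I$, $\Delta=\operatorname{diag}(\omega_i)$ and $\nu>p-1+\alpha$. Then $\mathbb E\,W^{-1}$ is diagonal, and*
$$\mathbb E\,w^{jj}=\frac1{\prod_{h=0}^{p-1}(\nu-\alpha-h)}\int\prod_{c=1}^{\alpha}\prod_{i=1}^p\Big(1+\frac{\omega_i}{z_c}\Big)^{-\theta}\,\Lambda\Big[\prod_{i\ne j}\Big(x+\omega_iy+\sum_{c=1}^\alpha\frac{\eta_cz_c}{z_c+\omega_i}\Big)\Big]\,d\mathsf m_\alpha .$$

### 2.4 The coefficients in Theorem 1

The bracket in (3) is applied to a polynomial in $Y$ of degree at most $m+n$. So only the tensors
$$T_l=\langle Y_{12}Y_{34}\cdots Y_{2l-1,2l}\rangle,\qquad 1\le l\le m+n,$$
remain to be evaluated.

Let $U_{uv}=e_{\iota(v)}e_{\iota(u)}^T$ in the complex case. In the real case let $U_{uv}$ be this matrix plus its transpose. Then $\theta\operatorname{tr}U_{uv}A=A_{uv}$ for $A\in\mathcal V$. For a matching $\tau$ put $\Theta_\tau=\sum_{e\in\tau}t_eU_e$, and let $[\mathbf t]$ extract the coefficient of $\prod_{e\in\tau}t_e$.

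Define $d(\lambda)$ and $c_\lambda\neq0$ by $[s]_\lambda\sim c_\lambda s^{d(\lambda)}$ as $s\to0$. Thus $d=d(\lambda)$ counts the cells with $i-1=\alpha(j-1)$. It satisfies $d^2\le|\lambda|$ in the complex case and $d(2d-1)\le|\lambda|$ in the real case. Put
$$\Phi_d(A)=\sum_{d(\kappa)=d,\ \ell(\kappa)\le p}\frac{c_\kappa\,C_\kappa(-\theta A)}{[\nu]_\kappa\,|\kappa|!}.$$

**Theorem 5.** *Let $\nu>p-1$ and $l\ge1$.*

*(a) If $\Delta$ has rank one and $\omega=\operatorname{tr}K\Delta$, then*
$$T_l=\frac{{}_1F_1(l;\theta\nu+l;-\theta\omega)}{\nu(\nu+\alpha)\cdots(\nu+\alpha(l-1))}\,\Delta^{\pi_0}.$$

*(b) The functions $\Phi_d$ are entire, and for every $\Delta$,*
$$T_l=\sum_{\mu\vdash l}\frac1{c_\mu}\sum_{\tau\in\mathcal M_l}P_\mu(\pi_0,\tau)\,[\mathbf t]\,\Phi_{d(\mu)}\big((K-\Theta_\tau)\Delta\big).$$

*(c) In the complex case put $Y(x)=\Delta(xI+K\Delta)^{-1}$ and*
$$J(x,y)=\frac1\nu\int_0^1{}_1F_1(1;\nu+1;tx)\sum_{b=0}^{p-1}\frac{(ty)^b}{(\nu-1)\cdots(\nu-b)}\,dt .$$
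*Then $[\mathbf t]\,\Phi_d((K-\Theta_\tau)\Delta)$ equals*
$$\frac1{d!}\oint\det\Big[\frac1{y_j-x_i}\Big]_{i,j=1}^d\ \sum_{\rho\in\mathcal M_l}\prod_{C}\Big(\sum_{i=1}^d\big(Y(x_i)^{\rho\cap C}-Y(y_i)^{\rho\cap C}\big)\Big)\prod_{i=1}^dJ(x_i,y_i)\frac{\det(I+K\Delta/y_i)}{\det(I+K\Delta/x_i)}\frac{dx_i\,dy_i}{(2\pi\mathrm i)^2}.$$
*Here $C$ runs over the cycles of $\tau\cup\rho$, and the contours are $|y_i|=R$ and $|x_i|=2R$.*

The integrals in (c) are finite sums of residues. For $T_l$ they involve at most $2\lfloor\sqrt l\rfloor$ variables.

## 3. Three lemmas

**Lemma 6.** *Let $g$ be holomorphic near the ball $\|\Delta\|\le r$, and let $g_j$ be its homogeneous part of degree $j$. Let $\varepsilon=\min(1,\nu-p+1)$, and let $D_j$ be the dimension of the space of forms of degree $j$ on $\mathcal V$. Then for all $\Delta\in\mathcal V$,*
$$|\langle g_j\rangle(\Delta)|\le\frac{\sqrt{D_j}}{j!}\Big(\frac{p\|\Delta\|}{\varepsilon r}\Big)^j\sup_{\|A\|\le r}|g(A)|.\tag{5}$$
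*Hence $\langle g\rangle$ is entire. The bracket preserves holomorphic dependence on parameters and commutes with differentiation in them. It also commutes with the invertible substitutions in (F2).*

*Proof.* If $\ell(\lambda)\le p$, the factor of $[\nu]_\lambda$ at a cell in column $h$ is at least $\varepsilon h$. So for $|\lambda|=j$,
$$[\nu]_\lambda\ge\varepsilon^j\prod_i\lambda_i!\ge(\varepsilon/p)^j\,j!.$$
Give the unit sphere of $\mathcal V$ its uniform probability measure. Unitary substitutions preserve this measure, so the spaces $\mathcal P_\lambda$ are orthogonal in $L^2$. Therefore $\|\langle g_j\rangle\|_2\le(p/\varepsilon)^j\|g_j\|_2/j!$.

The reproducing kernel of the forms of degree $j$ equals $D_j$ on the diagonal. Hence $\|h\|_\infty\le\sqrt{D_j}\|h\|_2$ for every such form $h$. Cauchy's estimate for $g_j$ now gives (5).

Since $D_j$ grows polynomially in $j$, (5) gives the analytic assertions. The last assertion holds because the substitutions preserve each $\mathcal P_\lambda$. ∎

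The next lemma transfers central expectations to noncentral ones. It inverts the known fact that a Wishart mixture of noncentral Wishart laws is Wishart (see [JM] for $p=1$, and [GMO]).

**Lemma 7.** *Suppose $\mathbb E_{\Sigma,0}|F(W)|<\infty$ for all $\Sigma>0$, and put $\varphi(\Sigma)=\mathbb E_{\Sigma,0}F(W)$. Then*
$$\mathbb E_{\Sigma,\Delta}F(W)=\langle\varphi(\Sigma+\Delta)\rangle.\tag{6}$$
*For small Hermitian $\Theta$ put $\Sigma'=(K-\Theta)^{-1}$, $H=K\Delta K$ and $\Delta'=\Sigma'H\Sigma'$. Then*
$$\mathbb E_{\Sigma,\Delta}\big[e^{\theta\operatorname{tr}\Theta W}F(W)\big]=M_\nu(\Theta)\,\mathbb E_{\Sigma',\Delta'}F(W).\tag{7}$$
*The left side of (7) is holomorphic in $\Theta\in\mathcal V$ near $0$.*

*Proof.* Multiplying the central law by $e^{\theta\operatorname{tr}\Theta W}$ gives $\det(I-\Theta\Sigma)^{-\theta\nu}W_p(\nu,\Sigma',0)$. It follows that $\mathbb E_{\Sigma,0}[|F|e^{\eta\|W\|}]<\infty$ for small $\eta>0$, and that $\varphi$ extends holomorphically near $\Sigma$.

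Put
$$L(\Delta,W)=e^{-\theta\operatorname{tr}K\Delta}\sum_{\ell(\lambda)\le p}\frac{C_\lambda(\theta HW)}{[\nu]_\lambda|\lambda|!}=e^{-\theta\operatorname{tr}K\Delta}\big\langle e^{\theta\operatorname{tr}HW}\big\rangle .$$
For $\Delta\ge0$ all terms are nonnegative. By (F3) and monotone convergence,
$$\mathbb E_{\Sigma,0}\big[e^{\theta\operatorname{tr}\Theta W}L\big]=\det(I-\Theta\Sigma)^{-\theta\nu}e^{\theta\operatorname{tr}H(\Sigma'-\Sigma)}=M_\nu(\Theta),$$
because $K(\Sigma'-\Sigma)K=(I-\Theta\Sigma)^{-1}\Theta$. So $L$ is the (classical) density of $W_p(\nu,\Sigma,\Delta)$ with respect to $W_p(\nu,\Sigma,0)$. Exponential tilting therefore replaces $K$ by $K-\Theta$ and leaves $H$ unchanged. This proves (7).

Apply (5) to each homogeneous term of $e^{\theta\operatorname{tr}HW}$. For all $\Delta\in\mathcal V$ and $\eta>0$ we get
$$|L|\le e^{c\|\Delta\|}\sum_j\frac{(c\|\Delta\|\|W\|)^j}{j!^2}\le e^{\eta\|W\|+c_\eta\|\Delta\|}.$$
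This proves the holomorphy in $\Theta$. It also shows that $u(\Delta):=\mathbb E_{\Sigma,0}[FL]$ is entire, with $|u(\Delta)|\le Ce^{c'\|\Delta\|}$. By Cauchy's estimate its homogeneous parts satisfy
$$|u_j(\Delta)|\le 2^{-j}Ce^{2c'\|\Delta\|}.\tag{8}$$

Now let $\Delta$ be random, with law $W_p(\nu,\Psi,0)$ for a small $\Psi>0$. Averaging (1) over $\Delta$ gives
$$\det(I-\Theta\Sigma)^{-\theta\nu}\det\big(I-(I-\Theta\Sigma)^{-1}\Theta\Psi\big)^{-\theta\nu}=\det\big(I-\Theta(\Sigma+\Psi)\big)^{-\theta\nu}.$$
Thus the mixture is $W_p(\nu,\Sigma+\Psi,0)$, and $\varphi(\Sigma+\Psi)=\mathbb E\,u(\Delta)$. By (8) we may integrate termwise, and (F3) gives
$$\varphi(\Sigma+\Psi)=\sum_j\sum_{\lambda\vdash j}[\nu]_\lambda u_\lambda(\Psi).$$
Replace $\Psi$ by $t\Psi$ and compare powers of $t$. A polynomial on $\mathcal V$ is determined by its values at small positive definite matrices. So the $\lambda$-component of $\varphi(\Sigma+\cdot)$ is $[\nu]_\lambda u_\lambda$, which is (6). ∎

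The third lemma is the generating function form of the expansion in [KN].

**Lemma 8.** *For finitely many $S_c\in\mathcal V$ and $s_c\in\mathbb C$, and for $\tau\in\mathcal M_l$,*
$$[\mathbf t]\prod_c\det(I-\Theta_\tau S_c)^{-\theta s_c}=\sum_{\rho\in\mathcal M_l}\ \prod_{\text{cycles }C\text{ of }\tau\cup\rho}\ \sum_cs_cS_c^{\rho\cap C}.$$
*If the factor $\exp(\theta\operatorname{tr}(I-\Theta_\tau\Sigma)^{-1}\Theta_\tau\Delta)$ is included on the left, then $\rho$ runs over all partial matchings, and each chain $C$ contributes the factor $\operatorname{wt}(C)$.*

*Proof.* The logarithm of the full product is
$$f=\sum_cs_c\sum_{j\ge1}\frac\theta j\operatorname{tr}(\Theta_\tau S_c)^j+\theta\sum_{j\ge1}\operatorname{tr}(\Theta_\tau\Sigma)^{j-1}\Theta_\tau\Delta .$$
Fix $j$ edges of $\tau$ and take the coefficient of the product of their variables. In the first trace, each cycle through these edges occurs $\alpha j$ times: we choose a starting edge and, in the real case, a direction. In the second trace each chain occurs $\alpha$ times. Since $\alpha\theta=1$, each cycle and each chain appears in $f$ with exactly its stated weight.

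Finally, $[\mathbf t]e^f$ is the sum, over the set partitions of $\tau$, of the products of these coefficients. ∎

## 4. Proof of Theorem 1

Under the central law, $1/w^{ii}$ has a gamma distribution with shape $\theta(\nu-p+1)$. So $\mathbb E_{\Sigma,0}(w^{ii})^n$ is finite exactly when $\nu>p-1+\alpha n$. Since $L\ge e^{-\theta\operatorname{tr}K\Delta}$, the sharpness assertion follows.

Now let $\nu>p-1+\alpha n$, and let $F$ be the product of the $n$ entries of $W^{-1}$ in (3). Then $|F|\le(\operatorname{tr}W^{-1})^n$, so Lemma 7 applies. Use (7), then (6) at $(\Sigma',\Delta')$, with $\varphi$ given by (F4). This gives
$$\mathbb E\big[e^{\theta\operatorname{tr}\Theta W}F\big]=M_\nu(\Theta)\sum_{\pi}\operatorname{wg}(\pi)\,\langle N(\Theta)^\pi\rangle,\qquad N(\Theta)=(\Sigma'+\Delta')^{-1}.\tag{9}$$
The bracket is initially taken in the variable $\Delta'$. The map $\Delta\mapsto\Delta'$ is an invertible substitution as in (F2), so by Lemma 6 we may take it in $\Delta$ instead. Both sides of (9) are holomorphic in $\Theta$, so (9) holds for all small $\Theta\in\mathcal V$.

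We next expand $N$. Put $S=\Sigma Q\Sigma$. From $Y=\Delta Q\Sigma=\Sigma Q\Delta$ we obtain
$$S=\Sigma-Y,\qquad S^{-1}=K+H,\qquad HS=KY,\qquad SH=YK.$$
We also have $\Sigma'+\Delta'=\Sigma'(S^{-1}-\Theta)\Sigma'$ and $K-\Theta=(S^{-1}-\Theta)-H$. Hence
$$N(\Theta)=(K-\Theta)(S^{-1}-\Theta)^{-1}(K-\Theta)=S^{-1}-\Theta-2H+H(S^{-1}-\Theta)^{-1}H.$$
Expanding the last inverse and using $N(0)=Q$, we get
$$N(\Theta)=(K-KYK)-\Theta+\sum_{q\ge1}KY\,\Theta\big((\Sigma-Y)\Theta\big)^{q-1}\,YK.\tag{10}$$

Set $\Theta=\Theta_{E_0}$ in (9) and apply $[\mathbf t]$, which commutes with the bracket by Lemma 6. The left side becomes the moment in (3). On the right side, the solid edges are distributed in all possible ways among $M_\nu$ and the $n$ factors $N_{uu'}$ with $uu'\in\pi$.

By (10), the coefficient in $N_{uu'}$ of a given set of solid edges is the total weight of the bridges from $u$ to $u'$ through exactly those edges. Indeed, such a bridge is an ordering of the edges together with, in the real case, an orientation of each. By Lemma 8, the edges assigned to $M_\nu$ contribute all systems of cycles and chains on them, with their weights.

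These choices correspond bijectively to the configurations $E$ with $\pi_E=\pi$. This proves (3). ∎

## 5. Proof of Theorem 2 and its corollaries

Contour integrals related to the following one, also obtained from Jack polynomial expansions, appear in [On] and [PMC].

**Lemma 9.** *If $\nu>\max(p,k)-1$, then the measure (4) has nonzero total mass, and*
$$\int\prod_{a=1}^k\det(I+K\Delta/z_a)^{-\theta}\,d\mathsf m_k=\big\langle\det(I+K\Delta)^{-\theta k}\big\rangle .$$

*Proof.* Let $\ell(\lambda)\le k$, and put
$$g_\lambda(\nu)=\theta^{-\theta\nu k}[\nu]_\lambda\prod_{j=0}^{k-1}\Gamma(\theta(\nu-j))=\theta^{-\theta\nu k-|\lambda|}\prod_{j=0}^{k-1}\Gamma\big(\theta(\nu-j)+\lambda_{j+1}\big).$$
In size $k$, (F3) says that
$$\int_{U>0}e^{-\theta\operatorname{tr}ZU}(\det U)^{\theta(\nu-k+1)-1}C_\lambda(U)\,dU=c\,g_\lambda(\nu)(\det Z)^{-\theta\nu}C_\lambda(Z^{-1}).$$
Here $c$, and $c'$ below, are nonzero constants depending only on $k$ and $\alpha$.

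For large $\nu$ the right side is absolutely integrable along $Z=RI+\mathrm iX$, with $X$ Hermitian. Apply Fourier inversion at $U=I$, and then Weyl's integration formula. Write $d\tilde{\mathsf m}$ for the form (4). We obtain
$$\int C_\lambda(z_1^{-1},\dots,z_k^{-1})\,d\tilde{\mathsf m}=c'\,C_\lambda(I_k)/g_\lambda(\nu),\tag{11}$$
where the integral is over ordered points on the line $\operatorname{Re}z=R$.

Since $2\theta$ is an integer, the left side is a finite linear combination of iterated integrals of the one-forms $e^{\theta z}z^{j-\theta\nu}dz$, $j\in\mathbb Z$. Such integrals are invariant under homotopy of the path in $\mathbb C\setminus(-\infty,0]$. For large $\nu$, the absolute integrals of these forms over large circular arcs in $\operatorname{Re}z\le R$ tend to $0$. So the line may be replaced by the parabola.

On the parabola both sides of (11) are entire in $\nu$, so (11) holds for all $\nu$. For $\nu>k-1$, the case $\lambda=\varnothing$ shows that the total mass is nonzero. Dividing by it gives
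$$\int C_\lambda(z_1^{-1},\dots,z_k^{-1})\,d\mathsf m_k=C_\lambda(I_k)/[\nu]_\lambda .$$

The Cauchy identity [Mac, VI.10] has the form
$$\prod_a\det(I+y_aK\Delta)^{-\theta}=\sum_{\ell(\lambda)\le\min(p,k)} b_\lambda C_\lambda(-K\Delta)C_\lambda(y_1,\dots,y_k),$$
with constants $b_\lambda$. Grouped by degree, it converges uniformly for $|y_a|\le1/R$. On the parabola $|z_a|\ge R$, so we may put $y_a=1/z_a$ and integrate termwise. The result is $\sum_\lambda b_\lambda C_\lambda(-K\Delta)C_\lambda(I_k)/[\nu]_\lambda$. By the same identity at $y_a=1$, this is the required bracket. ∎

*Proof of Theorem 2.* For $F=(\det W)^{-\theta k}$, the normalizing constant of the central density gives $\varphi(\Sigma)=\gamma_k(\det\Sigma)^{-\theta k}$. For small Hermitian $\Theta$, the eigenvalues of $\Sigma'^{-1}\Delta'$ are still less than $R$. Lemmas 7 and 9 therefore give
$$\mathbb E\big[e^{\theta\operatorname{tr}\Theta W}F\big]=\gamma_kM_\nu(\Theta)\int\prod_a\det(\Sigma'+\Delta'/z_a)^{-\theta}\,d\mathsf m_k .$$
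We have $\Sigma'+\Delta'/z=\Sigma'(K+H/z-\Theta)\Sigma'$ and $(K+H/z)^{-1}=S(z)$. Hence
$$\det(\Sigma'+\Delta'/z)=\det(\Sigma+\Delta/z)\,\det(I-\Theta\Sigma)^{-2}\det(I-\Theta S(z)).$$
The matrix $S(z)$ is bounded on the parabola, so the branches of the powers agree by continuity from $\Theta=0$. Thus
$$\mathbb E\big[e^{\theta\operatorname{tr}\Theta W}F\big]=\gamma_k\int\prod_a\det(\Sigma+\Delta/z_a)^{-\theta}\ \Big\{M_{\nu-2k}(\Theta)\prod_a\det(I-\Theta S(z_a))^{-\theta}\Big\}\,d\mathsf m_k,\tag{12}$$
where $M_{\nu-2k}$ is defined by the right side of (1). Both sides are holomorphic for small $\Theta\in\mathcal V$. Set $\Theta=\Theta_{E_0}$ and apply Lemma 8. ∎

*Proof of Corollary 3.* Including the factor (4), the integrand in Theorem 2 is a finite sum of products $\prod_af_a(z_a)$. Each $f_a$ is a rational function times $e^{\theta z}z^{-\theta\nu}\prod_j(1+\omega_j/z)^{-\theta}$. The rational functions have poles only at $0$ and the $-\omega_j$.

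In the complex case the integrand is symmetric. The ordered integral is then $1/k!$ times the unordered one, and each term factorizes. Now use partial fractions and
$$\frac1{2\pi\mathrm i}\int e^zz^{-b}(z+\omega)^{-q}dz=\frac{{}_1F_1(q;b+q;-\omega)}{\Gamma(b+q)}.$$
This formula follows from Hankel's integral by expanding in $\omega/z$.

In the real case the integrand is alternating. It equals its antisymmetrization, which is a linear combination of determinants $\det[f_b(z_a)]$ of order $2n$. By de Bruijn's formula [dB], the ordered integral of such a determinant is the stated Pfaffian. ∎

*Proof of Corollary 4.* The law of $W$ is invariant under conjugation by diagonal sign matrices, so $\mathbb E\,W^{-1}$ is diagonal. We have $w^{jj}=\det W_{(j)}/\det W$, where $W_{(j)}$ omits row and column $j$. Also $\gamma_\alpha^{-1}=\prod_{h=0}^{p-1}(\nu-\alpha-h)$.

Take $k=\alpha$ in (12), and regard the expression in braces as a formal moment generating function. We must find the moment it assigns to $\det W_{(j)}$. This is a polynomial in $\nu_0=\nu-2\alpha$ and in the entries $s_{ci}=z_c/(z_c+\omega_i)$ of the diagonal matrices $S(z_c)$. So it suffices to compute it when $\nu_0\ge p$ is an integer and the $s_{ci}$ are arbitrary positive numbers.

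The expression in braces is then the moment generating function of $XX^*$, where $X$ is a $p\times(\nu_0+\alpha)$ matrix with independent Gaussian entries. In the first $\nu_0$ columns the variances are $1$. The entry $x_{i,\nu_0+c}$ has variance $s_{ci}$. The only nonzero means are $\mathbb E\,x_{ii}=\sqrt{\omega_i}$.

The rows are independent, and $\mathbb E\,x_{ia}\overline{x_{ib}}=0$ for $a\ne b$. So the Cauchy–Binet formula gives
$$\mathbb E\det(XX^*)_{(j)}=\sum_f\prod_{i\ne j}\mathbb E|x_{i,f(i)}|^2,$$
where $f$ runs over the injections from the rows $i\ne j$ to the columns.

Split each factor into variance plus squared mean. A row contributing $\omega_i$ must use column $i$. Each of the last $\alpha$ columns is used at most once. If $b$ rows contribute their $\omega_i$ and $a$ rows contribute the variance $1$, the latter can be placed in $\prod_{h<a}(\nu_0-b-h)$ ways. This is exactly the rule defining $\Lambda$. ∎

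## 6. Proof of Theorem 5

**(a)** If $\Delta$ has rank one, then $\Delta^\tau$ does not depend on $\tau\in\mathcal M_j$. The constant vectors form the range of $P_{(j)}$. So by (F2), at such a $\Delta$ the bracket divides a form of degree $j$ by $[\nu]_{(j)}=\alpha^j(\theta\nu)_j$, where $(\cdot)_j$ is the rising factorial. Along the ray $t\Delta$ we have $Y=t\Delta/(1+t\omega)$. Therefore
$$T_l=\Delta^{\pi_0}\sum_{j\ge0}\frac{(l)_j(-\omega)^j}{j!\,\alpha^{l+j}(\theta\nu)_{l+j}},$$
which is the stated formula.

**(b)** A factor of $c_\kappa$ in column $h$ has modulus at most $(\alpha+p)h$. By the proof of Lemma 6, $|c_\kappa|/[\nu]_\kappa\le((\alpha+p)/\varepsilon)^{|\kappa|}$. Zonal polynomials have nonnegative coefficients, so $\sum_{\kappa\vdash j}|C_\kappa(A)|\le(p\|A\|)^j$. Hence $\Phi_d$ is entire.

Fix $\mu\vdash l$, and put
$$\partial_\mu\psi=\sum_\tau P_\mu(\pi_0,\tau)\,[\mathbf t]\,\psi\big((K-\Theta_\tau)\Delta\big),\qquad Y_\mu=\sum_\tau P_\mu(\pi_0,\tau)Y^\tau .$$
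Note that $I+(K-\Theta)\Delta=(I-\Theta Y)(I+K\Delta)$. Apply $\partial_\mu$ to $\psi(A)=\det(I+A)^{-\theta s}$, for small $\Delta$. Lemma 8 and (F1) give the left side of the following identity, and (F3) gives the right side:
$$[s]_\mu\det(I+K\Delta)^{-\theta s}\,Y_\mu=\sum_\kappa[s]_\kappa\,h_\kappa,\qquad h_\kappa:=\frac{\partial_\mu C_\kappa(-\theta\,\cdot)}{|\kappa|!}.$$
As a function of $\Delta$, $h_\kappa$ lies in $\mathcal P_\kappa$. So the $\kappa$-component of $\det(I+K\Delta)^{-\theta s}Y_\mu$ equals $([s]_\kappa/[s]_\mu)h_\kappa$.

This component is a polynomial in $s$, so $h_\kappa=0$ whenever $d(\kappa)<d(\mu)$. Let $s\to0$. We find that the $\kappa$-component of $Y_\mu$ is $(c_\kappa/c_\mu)h_\kappa$ if $d(\kappa)=d(\mu)$, and is $0$ otherwise.

Dividing by $[\nu]_\kappa$ and summing over $\kappa$ gives $\langle Y_\mu\rangle=c_\mu^{-1}\partial_\mu\Phi_{d(\mu)}$. Finally, $\sum_\mu Y_\mu=Y^{\pi_0}$, which proves (b).

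**(c)** We use Giambelli's formula in the way familiar from averages of ratios of characteristic polynomials [BOS]. In the complex case $d=d(\kappa)$ is the size of the Durfee square. Write $\kappa=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ in Frobenius notation, so that $b_1\le p-1$. Then
$$c_\kappa=\prod_i(-1)^{b_i}a_i!\,b_i!,\qquad[\nu]_\kappa=\prod_i\frac{\Gamma(\nu+a_i+1)}{\Gamma(\nu-b_i)}.$$
Giambelli's formula and its exponential specialization [Mac, I.3] read
$$s_\kappa=\det[s_{(a_i|b_j)}],\qquad\frac{f^\kappa}{|\kappa|!}=\det\Big[\frac1{a_i!\,b_j!\,(a_i+b_j+1)}\Big].$$
For $a\ge0$ and $0\le b\le p-1$ put
$$J_{ab}=\frac{\Gamma(\nu-b)}{(a+b+1)\Gamma(\nu+a+1)},\qquad h_{ab}=(-1)^bs_{(a|b)}(-A).$$
Then $J(x,y)=\sum J_{ab}x^ay^b$. The preceding formulas give
$$\Phi_d(A)=\sum_{\substack{a_1>\dots>a_d\\ b_1>\dots>b_d}}\det[J_{a_ib_j}]\det[h_{a_ib_j}]=\frac1{d!}\sum_{a_i,\,b_i}\ \prod_iJ_{a_ib_i}\,\det[h_{a_ib_j}],$$
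where the last sum has no ordering constraints.

Put $\Pi(x,y)=\det(I+A/y)/\det(I+A/x)$. The generating function of the hook Schur polynomials [Mac, I.3] is
$$\frac{\Pi(x,y)-1}{y-x}=\sum_{a,b}h_{ab}\,x^{-a-1}y^{-b-1}.$$
So, if the spectral radius of $A$ is less than $R$,
$$\Phi_d(A)=\frac1{d!}\oint\det\Big[\frac{\Pi(x_i,y_j)-1}{y_j-x_i}\Big]\prod_iJ(x_i,y_i)\frac{dx_i\,dy_i}{(2\pi\mathrm i)^2}.$$

Expand the determinant. A term that uses the summand $-1/(y_j-x_i)$ is holomorphic in $y_j$ on $|y_j|\le R$, so its integral vanishes. We may therefore replace the determinant by
$$\det\Big[\frac{\Pi(x_i,y_j)}{y_j-x_i}\Big]=\det\Big[\frac1{y_j-x_i}\Big]\prod_i\Pi(x_i,y_i).$$
Now take $A=(K-\Theta_\tau)\Delta$, for which
$$\det(I+A/x)=\det(I+K\Delta/x)\det(I-\Theta_\tau Y(x)).$$
Apply Lemma 8, with $s_c=1$ for the matrices $Y(x_i)$ and $s_c=-1$ for the matrices $Y(y_i)$. This gives (c). ∎

**Remark.** I have not obtained a real analogue of Theorem 5(c). In the real case with $\operatorname{rank}\Delta\ge2$, the series-free evaluation is that of Corollary 3. There the number of integrations is independent of $p$, but the number of terms grows with $p$.
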